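\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newcommand{\x}{\bm{x}}
\newcommand{\e}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\X}{\bm{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf Exponential Growth of Curvature for an Arc-shaped Vortex Filament in a Twisted Wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Localized Induction Equation for a vortex filament whose ends slide on two fixed walls and meet them at right angles. When the walls are planes, the bending energy is conserved, and a circular arc of angle at most $\pi$ is orbitally stable. We show that an arbitrarily weak twist of one wall can drive the filament to arbitrarily small scales. For every arc and every small $\alpha>0$, we construct a smooth periodic wall close to a helicoid, with principal curvatures $O(\alpha)$, and a smooth time-global solution with one end on this wall and the other on a plane. The solution starts within $O(\alpha)$ of the arc, and its curvature grows like $e^{\alpha t}$ at every point. It keeps its length, never meets itself, and winds into an ever tighter coil. Its $H^k$-norm grows at least like $e^{(k-1)\alpha t}$ for each $k\ge2$. We also show that exponential growth is the fastest possible as long as the curvature at the end-point is controlled by its mean square. The coil is violently unstable, so we construct it by solving the equation with the arc length as the evolution variable.
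\end{abstract}

\section{Introduction and Problem Setting}

A very thin vortex tube in an ideal fluid is idealized as a space curve, called a vortex filament. The basic model for its motion, going back to Da Rios \cite{DR} and Arms and Hama \cite{AH}, is the Localized Induction Equation (LIE)
\[
\x_t=\x_s\times\x_{ss}.
\]
Here $\x(s,t)\in\R^3$ is the point of the filament with arc length parameter $s$ at time $t$. For its relation to the Euler equation and to the Gross--Pitaevskii equation, see Jerrard and Seis \cite{JS} and del Pino, Juneman, Musso, and Wei \cite{PJMW}.

This paper asks whether a smooth filament of finite length, moving without forcing among fixed smooth boundaries, can develop arbitrarily small scales. We normalize the length to be $1$, which is no restriction because of the scaling $(\x,s,t)\mapsto(L\x,Ls,L^2t)$. Let $\xi_1,\xi_2,\xi_3$ be the coordinates of $\R^3$ and $\e_1,\e_2,\e_3$ its standard basis. The lower wall is the plane $\{\xi_2=0\}$, and the upper wall is a smooth embedded surface $\Sigma$ with unit normal $\bm\nu$. We consider the problem
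\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\x_t=\x_s\times\x_{ss},\quad |\x_s|=1, & 0<s<1,\ t>0,\\[2mm]
\x(s,0)=\x_0(s), & 0<s<1,\\[2mm]
\x(0,t)\cdot\e_2=0,\quad \x_s(0,t)=\e_2, & t>0,\\[2mm]
\x(1,t)\in\Sigma,\quad \x_s(1,t)=\bm\nu(\x(1,t)), & t>0.
\end{array}\right.
\end{equation}
Orthogonal contact is the usual condition for a vortex ending on a solid boundary (see Schwarz \cite{Sch}). It is also the natural boundary condition for the length, which is the Hamiltonian of the LIE.

For flat walls the answer is negative. Aiki and Iguchi \cite{AI} treated the half space. Aiki \cite{A1} proved that problem \eqref{P} with a plane $\Sigma$ has time-global solutions whose tangent vectors stay bounded in $H^3$. If the two planes meet along the $\xi_3$-axis at an angle $\theta$, then the arc-shaped filament
\[
\x^R(s,t)={}^t\Big(R\cos\frac sR,\ R\sin\frac sR,\ \frac tR\Big),\qquad R=\frac1\theta,
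\]
is a solution. Aiki \cite{A2} proved that, for $\theta<\pi$, it is stable for all time up to a drift along the axis. Aiki and Higaki \cite{AH2} showed that the arc is orbitally stable for $\theta\le\pi$ and unstable for $\pi<\theta<2\pi$. They treated the closed circle in \cite{AH1,AH2}. Even in the unstable range, the bending energy $\int_0^1|\x_{ss}|^2\,{\rm d}s$ is constant in time.

These bounds come from the complete integrability of the LIE (Hasimoto \cite{H}, Langer and Perline \cite{LP}), which also bounds every derivative of the tangent vector of a smooth closed filament. For this reason, small scales in the LIE have been produced by other means. Svistunov \cite{Sv} supplements the equation with reconnections. The corner formation of Guti\'errez, Rivas, and Vega \cite{GRV} and the growth of the energy density found by Banica and Vega \cite{BV} concern infinite filaments with infinite bending energy. We know of no earlier smooth solution of finite length, with fixed smooth walls and no forcing, whose curvature is unbounded.

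\medskip

We construct such a solution. The idea is to twist the upper wall about the edge of the wedge, so that the opening angle at height $\xi_3$ is $\theta+\alpha\xi_3$. An arc of length $1$ which subtends an angle $\Theta$ has curvature $\Theta$, and so it rises with speed $\Theta$. If the filament stayed an arc while rising, we would have
\[
\Theta_t=\alpha\Theta .
\]
The filament would gain one turn in every period of the wall, and its curvature would grow exponentially.

The obstacle is instability. The linearization at an arc of angle $\Theta$ has modes with growth rates $j\pi(\Theta^2-j^2\pi^2)^{1/2}$, where $1\le j<\Theta/\pi$. Their number tends to infinity and the largest rate is about $\Theta^2/2$. A perturbation argument run forward in time therefore loses a doubly exponential factor.

Instead, we write the LIE as $\x_{ss}=\x_t\times\x_s$ and solve it in $s$, starting from the lower wall. This is the equation of a charged particle in the strong magnetic field $\x_t$, a point of view used for rigidly moving filaments in \cite{BCFR}. The main observation is that, with the height as the time variable and with suitable unknowns, the only large term is a rotation. A Cauchy--Kovalevskaya argument then covers the whole filament, uniformly as $t\to\infty$. A formal expansion selects the data on the lower wall so that the other end lies on a smooth periodic surface and meets it orthogonally.

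The individual tools are classical. Solving a Schr\"odinger-type equation in the space variable is a method of control theory, see Laurent, Rivas, and Rosier \cite{LRR}. Our expansion is in the spirit of guiding center theory (Kruskal \cite{K}), and we sum it by the Borel--Ritt method \cite{W}. The weighted norms in the fixed point argument are of the kind used for the abstract Cauchy--Kovalevskaya theorem by Nishida \cite{N} and Safonov \cite{Sa}.

\medskip

The paper is organized as follows. Section 2 fixes the notation and states the theorems. Section 3 constructs the solution and the wall. Section 4 proves uniqueness and the bound on the growth rate. Section 5 discusses the scope of the result and compares it with related work.

\section{Function Spaces, Notations, and Main Theorem}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $\|\cdot\|_k$ for the norm of the Sobolev space $H^k(0,1)$. The norm $\|\cdot\|_{C^k}$ is the largest supremum of the derivatives of order at most $k$. For $\phi\in\R$ we set
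\[
\e_r(\phi)={}^t(\cos\phi,\sin\phi,0),\qquad
\e_\phi(\phi)={}^t(-\sin\phi,\cos\phi,0).
\]
The angle $\theta>0$ is fixed throughout, and $R=1/\theta$.

\begin{df}[Twisted wall]\label{wall}
For $\alpha>0$ and $h_0,h_1,h_2\in C^\infty(\R)$, put
\[
h(\lambda,z)=h_0(\lambda)+h_1(\lambda)\cos\alpha z+h_2(\lambda)\sin\alpha z .
\]
The twisted wall $\Sigma_{\alpha,h}$ is the surface parametrized by
\[
\X(\lambda,z)=\lambda\,\e_r(\theta+\alpha z)+h(\lambda,z)\,\e_\phi(\theta+\alpha z)+z\,\e_3,
\qquad(\lambda,z)\in\R^2,
\]
and oriented so that $\bm\nu\cdot\e_\phi(\theta+\alpha z)>0$.
\end{df}

Each horizontal section of $\Sigma_{\alpha,h}$ is a graph over a line, so the surface is smooth and properly embedded. It is periodic in $\xi_3$ with period $2\pi/\alpha$. For $h=0$ it is a helicoid, which converges locally to the upper plane of the flat wedge as $\alpha\to0$.

\begin{Th}\label{main}
For any $\theta>0$, there exist $\alpha_0>0$ and constants $C_k>0$ $(k\ge0)$ with the following property. For every $\alpha\in(0,\alpha_0]$, there are $h_0,h_1,h_2\in C^\infty(\R)$, supported in $[-2R,2R]$ and satisfying
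\begin{equation}\label{hsmall}
\|h_j\|_{C^k}\le C_k\alpha^2\qquad(j=0,1,2,\quad k\ge0),
\end{equation}
and an initial filament $\x_0$, such that problem \eqref{P} with $\Sigma=\Sigma_{\alpha,h}$ has a solution $\x\in C^\infty([0,1]\times[0,\infty))$. With $\Theta(t)=\theta e^{\alpha t}$, it satisfies the following for all $s\in[0,1]$ and $t\ge0$.
\begin{description}
\item[\quad(i)] For every $k\ge0$, we have $\|\x_0-\x^R(\cdot,0)\|_{C^k}\le C_k\alpha$.
\item[\quad(ii)] For every $k\ge2$,
\[
\left|\frac{|\partial_s^k\x(s,t)|}{\Theta(t)^{k-1}}-1\right|\le C_k\alpha^2e^{-2\alpha t}.
\]
In particular, the curvature equals $\theta e^{\alpha t}$ up to an error of at most $C_2\theta\alpha^2e^{-\alpha t}$.
\item[\quad(iii)] The position satisfies
\[
\left|\x(s,t)-{}^t\Big(\frac{\cos\Theta s}{\Theta},\ \frac{\sin\Theta s}{\Theta},\ \frac{\Theta-\theta}{\alpha}\Big)\right|\le C_0\alpha e^{-\alpha t}.
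\]
\item[\quad(iv)] The third component of $\x(\cdot,t)$ is strictly decreasing. Hence the filament never intersects itself.
\end{description}
\end{Th}

Since the wall is periodic, the filament meets the same geometry again and again. In the quotient of $\R^3$ by the period it stays in a compact set, and all its Sobolev norms of order at least $2$ grow exponentially. The theorem includes the angles $\theta\le\pi$, for which the arc is orbitally stable in the flat wedge.

The solution is determined by its initial datum, so the growth is not a matter of choosing among several solutions.

\begin{Th}\label{uniq}
For any smooth embedded surface $\Sigma$ and any $T>0$, problem \eqref{P} has at most one solution in $C^\infty([0,1]\times[0,T])$.
\end{Th}

The rate in Theorem \ref{main} is optimal in the following restricted sense. Let $k_1,k_2$ be the principal curvatures of $\Sigma$, and set $\mu(\Sigma)=\frac12\sup_\Sigma|k_1-k_2|$.

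\begin{Th}\label{opt}
Suppose that $\mu(\Sigma)<\infty$. Every smooth solution of \eqref{P} satisfies
\begin{equation}\label{flux}
\Big|\frac{\rm d}{{\rm d}t}\|\x_{ss}(t)\|^2\Big|\le2\mu(\Sigma)\,|\x_{ss}(1,t)|^2 .
\end{equation}
In particular, the bending energy is conserved if $\Sigma$ is a plane or a sphere. If $|\x_{ss}(1,t)|^2\le M\|\x_{ss}(t)\|^2$ for all $t$, then
\[
\|\x_{ss}(t)\|\le e^{M\mu(\Sigma)t}\,\|\x_{ss}(0)\|.
\]
For the wall and the solution of Theorem \ref{main}, we have $\mu(\Sigma)=\alpha+O(\alpha^2)$, and we may take $M=1+O(\alpha^2)$.
\end{Th}

\section{Proof of Theorem \ref{main}}

In this section, constants may depend on $\theta$ and on the orders of derivatives and expansions, but never on $\alpha$. We assume $\alpha\le\alpha_0\le1$ and decrease $\alpha_0$ finitely many times.

\subsection{The Equation in Cylindrical Coordinates}

We first eliminate the polar angle from the LIE.

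\begin{lm}\label{cyl}
Let $r>0$ and $z$ be smooth real functions on $[0,1]\times[0,\infty)$. Set $p=r_s$ and $u=z_s$, assume that $p^2+u^2<1$, and set $c=(1-p^2-u^2)^{1/2}$. Suppose that $p=u=0$ at $s=0$ and that
\begin{equation}\label{rz}
r_{ss}=\frac{c^2}{r}-\frac{(1-p^2)z_t+pu\,r_t}{c},\qquad
z_{ss}=\frac{(1-u^2)r_t+pu\,z_t}{c}.
\end{equation}
Define
\begin{equation}\label{xdef}
\phi(s,t)=\int_0^s\frac cr\,{\rm d}s',\qquad \x=r\,\e_r(\phi)+z\,\e_3 .
\end{equation}
Then $\x$ satisfies the first and third lines of \eqref{P}.
\end{lm}

\begin{proof}
In the right-handed frame $(\e_r,\e_\phi,\e_3)$ at the angle $\phi$, we have
\[
\bv:=\x_s=p\,\e_r+c\,\e_\phi+u\,\e_3 .
\]
Thus $|\bv|=1$ and the conditions at $s=0$ hold. Put
\[
\bm w=r_t\,\e_r-\frac{pr_t+uz_t}{c}\,\e_\phi+z_t\,\e_3,
\]
so that $\bm w\cdot\bv=0$. The $\e_r$- and $\e_3$-components of $\bv_s$ are $r_{ss}-c^2/r$ and $z_{ss}$. Hence \eqref{rz} says that $\bv_s-\bm w\times\bv$ is parallel to $\e_\phi$. This vector is also orthogonal to $\bv$, and $c>0$. Therefore $\bv_s=\bm w\times\bv$, and so $\bv\times\bv_s=\bm w$.

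It remains to show that $\x_t=\bm w$. By \eqref{xdef}, $\x_t=\bm w+\chi\e_\phi$ for a scalar function $\chi$ which vanishes at $s=0$. Since $\bv_t\cdot\bv=0$ and $\bm w\cdot\bv_s=0$,
\[
(c\chi)_s=(\x_t\cdot\bv)_s=\x_t\cdot\bv_s=\chi\,\e_\phi\cdot\bv_s .
\]
This is a linear homogeneous differential equation in $s$, so $\chi=0$.
\end{proof}

We now replace $t$ by $\zeta$, where
\[
\zeta=\zeta_0e^{\alpha t},\qquad \zeta_0=\frac\theta\alpha,\qquad
\Theta=\alpha\zeta,\qquad \rho=\frac1\Theta,\qquad \ep=\frac1\zeta=\alpha\rho .
\]
A prime on a function denotes $\partial_\zeta$. Thus $\partial_t=\Theta\partial_\zeta$, $\rho'=-\ep\rho$, and $\ep'=-\ep^2$. We look for a solution in the form
\begin{equation}\label{ansatz}
r=\rho\,m(s,\zeta),\qquad z=\zeta-\zeta_0+b(s,\zeta).
\end{equation}
Then
\[
p=\rho m_s,\qquad u=b_s,\qquad r_t=q:=m'-\ep m,\qquad z_t=\Theta(1+b'),
\]
and \eqref{rz} becomes $F_1=F_2=0$, where
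\begin{align*}
F_1&=\rho^2m_{ss}-\frac{c^2}{m}+\frac{(1-p^2)(1+b')+\rho\,pu\,q}{c},\\[1mm]
F_2&=b_{ss}-\frac{(1-u^2)q+m_su(1+b')}{c}.
\end{align*}
We also introduce
\begin{equation}\label{F3}
F_3=(u+\ep mc)\big|_{s=1}=\x_s\cdot(\e_3+\alpha\,\e_3\times\x)\big|_{s=1}.
\end{equation}
The vector field in parentheses on the right generates the screw motion of the helicoid. So $F_3$ would vanish if the filament met a screw-invariant wall orthogonally. We shall make $F_3$ vanish to infinite order in $\ep$, and this is what allows the wall to be periodic.

\subsection{An Approximate Solution}

Let $\mathcal P$ be the ring of real polynomials in $s^2$ and $\rho^2$. On formal power series in $\ep$ with coefficients polynomial in $(s,\rho)$, we let $\partial_\zeta$ act as $-\ep(\ep\partial_\ep+\rho\partial_\rho)$. The parameter $\alpha$ then does not appear in $F_1,F_2,F_3$.

\begin{lm}\label{formal}
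There are $m_j,b_j\in\mathcal P$, with $\partial_sb_0=-s$, such that the series
\begin{equation}\label{series}
m=1+\sum_{j\ge1}\ep^{2j}m_j,\qquad b=\sum_{j\ge0}\ep^{2j+1}b_j
\end{equation}
formally satisfy $F_1=F_2=F_3=0$.
\end{lm}

\begin{proof}
For any series of the form \eqref{series}, $F_1$ contains only even powers of $\ep$, and $F_2,F_3$ contain only odd powers. All their coefficients belong to $\mathcal P$. We start with $m=1$ and $b=-\ep s^2/2$. Then $F_1$ is divisible by $\ep^2$, and $F_2,F_3$ are divisible by $\ep^3$.

Let $j\ge1$. Suppose that we have finite sums for which $F_1$ is divisible by $\ep^{2j}$ and $F_2,F_3$ are divisible by $\ep^{2j+1}$. Call the coefficients of these powers $f_1,f_2,f_3$. We add $\ep^{2j}m_j$ to $m$ and $\ep^{2j-1}\beta+\ep^{2j+1}\tilde b$ to $b$, where $m_j,\tilde b\in\mathcal P$ and $\beta$ is a polynomial in $\rho^2$ alone. Note that $p$ is divisible by $\ep^2$, and that $u=-\ep s$ and $q=-\ep$ modulo $\ep^3$. Hence the divisibility is preserved, and the three coefficients become
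\begin{align}
&f_1+(1+\rho^2\partial_s^2)m_j-(2j-1+\rho\partial_\rho)\beta,\label{r1}\\
&f_2+\partial_s^2\tilde b+(2j+1+\rho\partial_\rho+s\partial_s)m_j,\label{r2}\\
&f_3+(\partial_s\tilde b+m_j)\big|_{s=1}.\label{r3}
\end{align}

The operator $1+\rho^2\partial_s^2$ is invertible on $\mathcal P$, because its Neumann series terminates on each polynomial. So for any $\beta$ there are unique $m_j,\tilde b\in\mathcal P$, with $\tilde b|_{s=0}=0$, for which \eqref{r1} and \eqref{r2} vanish. Expression \eqref{r3} is then an affine function of $\beta$.

Adding $\rho^{2l}$ to $\beta$ adds $(2j+2l-1)\rho^{2l}$ to $m_j$. It adds $-(2j+2l+1)(2j+2l-1)\rho^{2l}$ to $\partial_s\tilde b|_{s=1}$. It therefore changes \eqref{r3} by
\[
-(2j+2l)(2j+2l-1)\rho^{2l}.
\]
This factor is nonzero for all $j\ge1$ and $l\ge0$, so exactly one $\beta$ makes \eqref{r3} vanish. This completes the induction. Each coefficient in \eqref{series} is changed at most twice, so the procedure defines the required series.
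\end{proof}

For reference, the first step gives
\begin{equation}\label{first}
m_1=\frac12-2s^2,\qquad b_0=\frac{1-s^2}{2}-\frac43\rho^2 .
\end{equation}

We sum the series in a complex neighborhood of the half-line. Set
\[
\Omega_\sigma=\{\zeta\in\mathbf C:\ \operatorname{dist}(\zeta,[\zeta_0,\infty))<\sigma\},
\]
and assume that $\zeta_0\ge4$. On $\Omega_{\zeta_0/2}$ we have
\[
|\rho|\le2R,\qquad |\ep|\le2R\alpha\le1,\qquad \operatorname{Re}\zeta\ge|\zeta|/2 .
\]

Consider a family of functions $f(s,\zeta)$ depending on $\alpha$. We write $f=O(\ep^N)$ if
\[
|\partial_s^k\partial_\zeta^lf|\le C_{k,l}|\ep|^N\qquad\text{for all }k,l\ge0
\]
on the set under consideration. We call $f$ \emph{flat} if $f=O(\ep^N)$ for every $N$. We say that $f$ has the expansion $\sum\ep^jP_j(s,\rho)$, where the $P_j$ are polynomials independent of $\alpha$, if $f-\sum_{j<N}\ep^jP_j=O(\ep^N)$ for every $N$. Such expansions can be added, multiplied, differentiated, integrated in $s$, and substituted into analytic functions. A flat function stays flat when multiplied by $\Theta=\alpha/\ep$ or by $1/\alpha=\rho/\ep$.

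\begin{lm}\label{borel}
There are functions $m^*,b^*$ on $[0,1]\times\Omega_{\zeta_0/4}$ which have the expansions \eqref{series} and satisfy $m^*_s=b^*_s=0$ at $s=0$. They are smooth in $s$, holomorphic in $\zeta$, and real for real $\zeta$. The corresponding residuals $F_1^*,F_2^*,F_3^*$ are flat.
\end{lm}

\begin{proof}
Put $m_0=0$. Choose $\delta_j>0$ such that
\[
\delta_j\sup_{|\rho|\le2R}\big(\|m_j(\cdot,\rho)\|_{C^j}+\|b_j(\cdot,\rho)\|_{C^j}\big)\le2^{-j}.
\]
On $[0,1]\times\Omega_{\zeta_0/2}$, define
\[
m^*=1+\sum_{j\ge1}(1-e^{-\delta_j\zeta})\ep^{2j}m_j,\qquad
b^*=\sum_{j\ge0}(1-e^{-\delta_j\zeta})\ep^{2j+1}b_j .
\]
Fix $k$ and $N$, and take $j_0\ge k$ with $2j_0-1\ge N$. Since $|1-e^{-\delta_j\zeta}|\le\delta_j/|\ep|$, each term with $j\ge j_0$ is bounded in $C^k([0,1])$ by $2^{-j}|\ep|^N$. In the finitely many remaining terms we use $|e^{-\delta_j\zeta}|\le e^{-\delta_j|\zeta|/2}\le C|\ep|^N$.

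This proves convergence and the remainder estimates for the $s$-derivatives. Cauchy's estimate on unit discs gives the $\zeta$-derivatives on $\Omega_{\zeta_0/4}$. All terms are even in $s$, which gives the conditions at $s=0$. The residuals are flat by Lemma \ref{formal}.
\end{proof}

\subsection{Solving the Equation in the Arc Length Variable}

\begin{pr}\label{exact}
If $\alpha_0$ is small, there are smooth real functions $m,b$ on $[0,1]\times[\zeta_0,\infty)$ such that $F_1=F_2=0$, $m_s=b_s=0$ at $s=0$, and $m-m^*$ and $b-b^*$ are flat. In particular, $F_3$ is flat.
\end{pr}

\begin{proof}
\emph{Step 1: a first-order system.} Set
\[
a=b',\qquad y=m-1+a,\qquad U={}^t(y,p,a,u).
\]
Then $m=1+y-a$ and $q=y'-a'-\ep m$. The identities $m_s=\Theta p$ and $a_s=u'$, together with the equations $F_1=F_2=0$, take the form
\begin{equation}\label{sys}
\left\{
\begin{aligned}
y_s&=\Theta p+u',\\
p_s&=-\Theta y+\Theta G(U)-\frac{pu}{c}\,q,\\
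a_s&=u',\\
u_s&=\frac{1-u^2}{c}\,q+\Theta\,\frac{pu(1+a)}{c},
\end{aligned}\right.
\end{equation}
where
\[
G(U)=\frac{c^2}{1+y-a}-\frac{(1-p^2)(1+a)}{c}+y .
\]
The function $G$ has no constant or linear term. Hence \eqref{sys} can be written as
\begin{equation}\label{abs}
U_s=\Theta JU+A(U)U'+\Theta Q(U)+\ep B(U),\qquad JU={}^t(p,-y,0,0).
\end{equation}
Here $A,B,Q$ contain no parameters and are holomorphic near the ball $\{|U|\le1/8\}$ of $\mathbf C^4$. Moreover $Q(0)=0$ and $DQ(0)=0$. Let $C_A\ge1$ be a bound for $A$ and for its Lipschitz constant on this ball.

Let $U^*$ be the vector formed from $(m^*,b^*)$. By \eqref{series},
\[
U^*={}^t(0,0,0,-\ep s)+O(\ep^2).
\]
So we may assume that $|U^*|\le2|\ep|$ and $3|\ep|\le1/8$. The vector $U^*$ satisfies \eqref{abs} up to the flat error $-f:={}^t(0,\Theta F_1^*,0,F_2^*)$. We seek $U=U^*+V$, where
\begin{equation}\label{V}
V_s=\Theta JV+A(U^*+V)V'+g(V)+f,\qquad V|_{s=0}=0,
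\end{equation}
and
\begin{align*}
g(V)={}&\big(A(U^*+V)-A(U^*)\big)(U^*)'+\Theta\big(Q(U^*+V)-Q(U^*)\big)\\
&+\ep\big(B(U^*+V)-B(U^*)\big).
\end{align*}
We have $|DQ(U)|\le C|U|$, $|\Theta\ep|=\alpha$, and $|\ep|+|(U^*)'|\le C\alpha$. Therefore
\begin{equation}\label{g}
g(0)=0,\qquad |g(V)-g(\tilde V)|\le C_g\alpha|V-\tilde V|\quad\text{if }|V|,|\tilde V|\le|\ep| .
\end{equation}

\emph{Step 2: the linear estimates.} Fix $\sigma=672\,C_A$, and take $\alpha_0$ so small that $\alpha\sigma\le1$ and $\sigma\le\zeta_0/4$. Define
\begin{gather*}
d(s,\zeta)=\sigma\Big(1-\frac s2\Big)-\operatorname{dist}(\zeta,[\zeta_0,\infty)),\\
\mathcal D=\{(s,\zeta)\in[0,1]\times\mathbf C:\ d(s,\zeta)>0\}.
\end{gather*}
For an integer $N\ge1$, let $\omega_N(\zeta)=(|\zeta|+N\sigma)^N$. If $|\zeta-\tilde\zeta|\le\sigma$, then
\begin{equation}\label{weight}
\omega_N(\zeta)\le(1+1/N)^N\omega_N(\tilde\zeta)\le e\,\omega_N(\tilde\zeta).
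\end{equation}
For $W$ continuous on $\mathcal D$ and holomorphic in $\zeta$, set
\begin{gather*}
[W]_N=\sup_{\mathcal D}\Big(\frac d\sigma\Big)^{1/2}\omega_N|W|,\\
(\mathcal KW)(s,\zeta)=\int_0^se^{\tau\Theta J}\,W(s-\tau,\zeta)\,{\rm d}\tau .
\end{gather*}
The matrix $J$ is real and skew-symmetric, with eigenvalues $0$ and $\pm{\rm i}$. Thus, although $\Theta$ is unbounded,
\[
|e^{\tau\Theta J}|\le e^{|\operatorname{Im}\Theta|}\le e^{\alpha\sigma}\le e\qquad(0\le\tau\le1).
\]

Fix $(s,\zeta)\in\mathcal D$, and write $d=d(s,\zeta)$ and $d_\tau=d(s-\tau,\zeta)=d+\sigma\tau/2$. Then
\begin{equation}\label{K0}
|\mathcal KW|\le\frac{e[W]_N}{\omega_N}\int_0^1\Big(\frac2\tau\Big)^{1/2}{\rm d}\tau\le\frac{8[W]_N}{\omega_N}.
\end{equation}
To estimate the derivative, we apply Cauchy's estimate to the integrand on the circle with center $\zeta$ and radius $d_\tau/2$. On this circle $d(s-\tau,\cdot)\ge d_\tau/2$, and \eqref{weight} applies. We obtain
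\begin{equation}\label{K1}
|(\mathcal KW)'|\le\frac{2\sqrt2\,e^2\sigma^{1/2}[W]_N}{\omega_N}\int_0^\infty\frac{{\rm d}\tau}{(d+\sigma\tau/2)^{3/2}}
\le\frac{84}{\sigma}\Big(\frac\sigma d\Big)^{1/2}\frac{[W]_N}{\omega_N}.
\end{equation}
The constants in \eqref{K0} and \eqref{K1} do not depend on $N$.

\emph{Step 3: the fixed point.} On the complete metric space $\mathcal B=\{W:[W]_1\le1/8\}$, define
\[
\Phi(W)=A(U^*+V)V'+g(V)+f,\qquad V=\mathcal KW .
\]
By \eqref{K0} we have $|V|\le1/\omega_1\le|\ep|$, so $\Phi$ is well defined. For $W,\tilde W\in\mathcal B$ and $\tilde V=\mathcal K\tilde W$,
\begin{align*}
\Phi(W)-\Phi(\tilde W)={}&A(U^*+V)(V-\tilde V)'\\
&+\big(A(U^*+V)-A(U^*+\tilde V)\big)\tilde V'+g(V)-g(\tilde V).
\end{align*}
We estimate $\tilde V'$ by \eqref{K1} with $N=1$, and the differences by \eqref{g}, \eqref{K0}, and \eqref{K1}. For every $N\ge1$ this gives
\begin{equation}\label{contr}
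[\Phi(W)-\Phi(\tilde W)]_N\le\Big(\frac{168\,C_A}{\sigma}+8C_g\alpha\Big)[W-\tilde W]_N\le\frac12[W-\tilde W]_N,
\end{equation}
provided that $32C_g\alpha_0\le1$.

Since $\Phi(0)=f$ is flat, we have $[f]_N\le C_N\alpha$ for every $N$. We decrease $\alpha_0$ so that $[f]_1\le1/16$. Then $\Phi$ is a contraction of $\mathcal B$, and the iterates $\Phi^i(0)$ converge to a fixed point $W$. By \eqref{contr} with $\tilde W=0$, they satisfy $[\Phi^i(0)]_N\le2[f]_N$ for all $i$ and $N$. They are also real for real $\zeta$. Both properties pass to $W$.

Thus $V=\mathcal KW$ solves \eqref{V}, and $|V|\le C_N|\ep|^N$ on $[0,1]\times\Omega_{\sigma/2}$ for every $N$. Cauchy's estimate gives the same bounds for the $\zeta$-derivatives on any smaller set $[0,1]\times\Omega_{\tilde\sigma}$. By \eqref{V}, each $s$-derivative costs at most one $\zeta$-derivative or one factor $\Theta$. By induction, $V$ is smooth and flat on $[0,1]\times[\zeta_0,\infty)$.

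\emph{Step 4: return to $(m,b)$.} Let ${}^t(y,p,a,u)=U^*+V$, and define
\[
m=1+y-a,\qquad b=b^*+\int_0^s(u-u^*)\,{\rm d}s' .
\]
Then $b_s=u$, and $m_s=\Theta p$ by \eqref{sys}. The functions $b'$ and $a$ agree at $s=0$ and have the same $s$-derivative $u'$, so $b'=a$. The second and fourth equations of \eqref{sys} now say that $F_1=F_2=0$. The remaining assertions hold because $V$ is flat and vanishes at $s=0$.
\end{proof}

From now on, $r$ and $z$ are given by \eqref{ansatz} with this pair $(m,b)$, and $\x$ is the solution of the LIE provided by Lemma \ref{cyl}.

\subsection{Construction of the Upper Wall}

\begin{pr}\label{fit}
There are $h_0,h_1,h_2\in C^\infty(\R)$, supported in $[-2R,2R]$ and satisfying \eqref{hsmall}, such that $\x$ satisfies the last line of \eqref{P} with $\Sigma=\Sigma_{\alpha,h}$.
\end{pr}

\begin{proof}
We regard functions of time as functions of $\rho\in(0,R]$, and begin with a general remark. Suppose that such a function has an expansion $\sum_{j\ge i}\ep^jP_j(\rho)$. Then it extends to an element of $C^\infty([0,R])$, whose $C^k$-norm is at most $C_k\alpha^i$. Indeed, the $j$-th term is the polynomial $\alpha^j\rho^jP_j(\rho)$. Also $\partial_\rho=-\alpha\ep^{-2}\partial_\zeta$, so the $k$-th derivative of a remainder $O(\ep^N)$ is bounded by $C(\alpha\rho)^{N-2k}$, and $N$ is arbitrary.

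In the rest of the proof, quantities outside integrals are evaluated at $s=1$. Put $\psi=\theta+\alpha z$ and $\gamma=\phi-\psi$. By \eqref{xdef} and \eqref{ansatz},
\begin{equation}\label{gamma}
\gamma=\alpha\left\{\frac1\ep\Big(\int_0^1\frac cm\,{\rm d}s-1\Big)-b\right\}.
\end{equation}
The expression in braces has an expansion starting with the first power of $\ep$. Hence $\|\gamma\|_{C^k([0,R])}\le C_k\alpha^2$, and the same bound holds for $m-1$. We have
\[
\x(1,t)=\ell\,\e_r(\psi)+\eta\,\e_\phi(\psi)+z\,\e_3,\qquad
\ell=\rho m\cos\gamma,\quad \eta=\rho m\sin\gamma,
\]
where $\|\ell-\rho\|_{C^k}+\|\eta\|_{C^k}\le C_k\alpha^2$. So, for small $\alpha_0$, the map $\rho\mapsto\ell$ is a diffeomorphism of $[0,R]$ onto an interval $[0,\ell_0]$, and $|\ell_0-R|\le C\alpha^2$. Its inverse is bounded in every $C^k$, uniformly in $\alpha$.

Now set
\[
H=-\frac{F_3}{\alpha(c\cos\gamma+p\sin\gamma)},
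\]
and define $h_0,h_1,h_2$ on $(0,\ell_0]$ by
\[
h_0(\ell)=\eta,\qquad h_1(\ell)=-H\sin\alpha z,\qquad h_2(\ell)=H\cos\alpha z .
\]
The factor $c\cos\gamma+p\sin\gamma$ is close to $1$, so $H$ is flat by Proposition \ref{exact}. All $\zeta$-derivatives of $\cos\alpha z$ and $\sin\alpha z$ are bounded, so $H\sin\alpha z$ and $H\cos\alpha z$ are flat as well. By the opening remark, the $h_j$ are smooth on $[0,\ell_0]$ and satisfy \eqref{hsmall} there.

By Seeley's theorem \cite{Se}, there is a linear extension operator from a half-line to $\R$ which is bounded in every $C^k$-norm. We use it at both end-points, together with cut-off functions. This extends the $h_j$ to functions which are supported in $[-2R,2R]$ and satisfy \eqref{hsmall}.

Along the path of the end-point, the definitions give $h(\ell,z)=\eta$ and $h_z(\ell,z)=\alpha H$. The first identity says that $\x(1,t)=\X(\ell,z)\in\Sigma_{\alpha,h}$. The second gives
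\[
\X_z(\ell,z)=\e_3+\alpha\,\e_3\times\x+\alpha H\,\e_\phi(\psi).
\]
Since $\x_s\cdot\e_\phi(\psi)=c\cos\gamma+p\sin\gamma$, it follows from \eqref{F3} and the choice of $H$ that $\x_s\cdot\X_z=0$. Moreover, the LIE gives
\[
0=\x_s\cdot\x_t=\ell_t\,\x_s\cdot\X_\lambda+z_t\,\x_s\cdot\X_z ,
\]
and $\ell_t\ne0$. Hence $\x_s\cdot\X_\lambda=0$. So $\x_s(1,t)$ is a unit normal of $\Sigma_{\alpha,h}$. It equals $\bm\nu$ because $\x_s\cdot\e_\phi(\psi)>0$.
\end{proof}

\subsection{End of the Proof}

By Lemma \ref{cyl} and Proposition \ref{fit}, $\x$ solves \eqref{P} with $\x_0=\x(\cdot,0)$. It remains to check (i)--(iv). Recall that $\ep=R\alpha e^{-\alpha t}$. The expansions \eqref{series} give
\begin{equation}\label{asy}
m=1+O(\ep^2),\qquad \rho\phi_s=\frac cm=1+O(\ep^2),\qquad b=O(\ep),
\end{equation}
where, as before, the bounds include all derivatives. The horizontal part of $\x$, written as a complex number, is $\rho me^{{\rm i}\phi}$. The vertical part is $(\Theta-\theta)/\alpha+b$. Statement (iii) follows from \eqref{asy}, and so does (i), since $\Theta=\theta$ at $t=0$.

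For any function $w$ we have
\[
\partial_s(e^{{\rm i}\phi}w)={\rm i}\Theta e^{{\rm i}\phi}\Big(\frac cm\,w-{\rm i}\rho w_s\Big).
\]
By induction,
\[
\partial_s^k(\rho me^{{\rm i}\phi})={\rm i}^k\Theta^{k-1}e^{{\rm i}\phi}\big(1+O(\ep^2)\big).
\]
For $k\ge2$ we also have $|\partial_s^kz|\le C\ep$ and $\Theta^{k-1}\ge\theta^{k-1}$. Adding the squares of the horizontal and vertical parts proves (ii).

Finally, $z_{ss}=-\ep+O(\ep^3)<0$ for small $\alpha_0$, and $z_s=0$ at $s=0$. Hence $z_s<0$ for $s>0$. This proves (iv) and completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Proof of Theorems \ref{uniq} and \ref{opt}}

\subsection{Proof of Theorem \ref{uniq}}

Let $\x$ and $\tilde\x$ be smooth solutions which agree at a time $t_0<T$. It suffices to show that they agree for a short time after $t_0$. Set $\bm\varphi=\tilde\x-\x$ and $\bar\bv=(\x_s+\tilde\x_s)/2$. For $t$ near $t_0$ we have $|\bar\bv|\ge1/2$, and
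\[
\bm\varphi_t=\bar\bv\times\bm\varphi_{ss}+\bm\varphi_s\times\bar\bv_s .
\]
In this proof, constants may depend on the two solutions.

We have $\bm\varphi_s=\bm0$ at $s=0$. Near $\x(1,t_0)$, the normal $\bm\nu$ is the gradient of the signed distance to $\Sigma$. Let $S(t)$ be the average of the Hessian of this distance over the segment from $\x(1,t)$ to $\tilde\x(1,t)$. Then $S(t)$ is symmetric and smooth in $t$, and $\bm\varphi_s=S\bm\varphi$ at $s=1$.

Both tangent vectors have length $1$, so $\bar\bv\cdot\bm\varphi_s=0$ and $|\bar\bv|^2+|\bm\varphi_s|^2/4=1$. Differentiating these identities gives
\[
\bar\bv\cdot\bm\varphi_{ss}=-\bar\bv_s\cdot\bm\varphi_s,\qquad
\bar\bv\cdot\bar\bv_s=-\tfrac14\,\bm\varphi_s\cdot\bm\varphi_{ss}.
\]
Thus the components of $\bm\varphi_{ss}$ and $\bar\bv_s$ along $\bar\bv$ are bounded by $C|\bm\varphi_s|$, and that of $\bm\varphi_s$ is zero. Expanding the determinant along this direction, we find
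\[
|\bm\varphi_{ss}\cdot(\bm\varphi_s\times\bar\bv_s)|\le C|\bm\varphi_s|^2 .
\]
Integration by parts gives
\begin{align*}
\frac{\rm d}{{\rm d}t}\|\bm\varphi\|^2
&=2\bm\varphi\cdot(\bar\bv\times S\bm\varphi)\big|_{s=1}+4\int_0^1\bm\varphi\cdot(\bm\varphi_s\times\bar\bv_s)\,{\rm d}s,\\
\frac{\rm d}{{\rm d}t}\|\bm\varphi_s\|^2
&=2S\bm\varphi\cdot\bm\varphi_t\big|_{s=1}-2\int_0^1\bm\varphi_{ss}\cdot(\bm\varphi_s\times\bar\bv_s)\,{\rm d}s .
\end{align*}
By the symmetry of $S$, we have $2S\bm\varphi\cdot\bm\varphi_t=(S\bm\varphi\cdot\bm\varphi)_t-S_t\bm\varphi\cdot\bm\varphi$. Also $|\bm\varphi(1,t)|^2\le\|\bm\varphi\|^2+2\|\bm\varphi\|\|\bm\varphi_s\|$. So, for a large constant $K$, the quantity
\[
E=\|\bm\varphi_s\|^2+K\|\bm\varphi\|^2-S\bm\varphi\cdot\bm\varphi\big|_{s=1}
\]
is equivalent to $\|\bm\varphi\|_1^2$ and satisfies $E_t\le CE$. Since $E(t_0)=0$, Gronwall's inequality gives $\bm\varphi=\bm0$.\hfill$\Box$

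\subsection{Proof of Theorem \ref{opt}}

The tangent vector $\bv=\x_s$ satisfies $\bv_t=\bv\times\bv_{ss}$, and $\bv_t=\bm0$ at $s=0$. Therefore
\[
\frac{\rm d}{{\rm d}t}\|\bv_s\|^2=2\,\bv_s\cdot\bv_t\big|_{s=1}
=2\,\bv_s\cdot D\bm\nu\,(\bv\times\bv_s)\big|_{s=1}.
\]
Choose orthonormal vectors $\bm a_1,\bm a_2$ at $\x(1,t)$ with $D\bm\nu\,\bm a_j=k_j\bm a_j$ and $\bm a_1\times\bm a_2=\bv$. Write $\bv_s=\kappa_1\bm a_1+\kappa_2\bm a_2$. Then the right-hand side equals $2(k_2-k_1)\kappa_1\kappa_2$. This proves \eqref{flux}, and the exponential bound follows from Gronwall's inequality.

Now consider the wall of Theorem \ref{main}. For $|\lambda|\ge2R$ it is a helicoid, with principal curvatures $\pm\alpha/(1+\alpha^2\lambda^2)$. For $|\lambda|\le2R$, estimate \eqref{hsmall} shows that the first fundamental form is the identity up to $O(\alpha^2)$, and that
\[
\bm\nu=\e_\phi+O(\alpha),\qquad
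\X_{\lambda z}=\alpha\e_\phi+O(\alpha^2),\qquad
\X_{\lambda\lambda},\ \X_{zz}=O(\alpha^2).
\]
So the principal curvatures there are $\pm\alpha+O(\alpha^2)$, and $\mu(\Sigma)=\alpha+O(\alpha^2)$. The value of $M$ follows from Theorem \ref{main} (ii).\hfill$\Box$

\section{Concluding Remarks}

\subsection{On Theorem \ref{main}}

The theorem provides one solution, and the wall is constructed together with it. In view of the instability of long arcs, we do not expect nearby initial data to follow it for all time, and we make no claim about generic data or generic walls.

The exact helicoid is not covered. By \eqref{first} and \eqref{gamma}, the profile of our wall is $h_0(\lambda)=\frac43\alpha^2\lambda^4+O(\alpha^4)$ on $[0,\ell_0]$. On the other hand, $h_1$ and $h_2$ vanish to infinite order at $\lambda=0$ and are smaller than every power of $\alpha$. The wall is thus invariant under a screw motion up to an error of infinite order.

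The exponential upper bound in Theorem \ref{opt} assumes that the curvature does not concentrate at the end-point. We do not know whether this assumption can be removed.

\subsection{Comparison with Known Results on the Growth of Sobolev Norms}

Bourgain \cite{B} asked whether smooth solutions of the cubic Schr\"odinger equation on a torus can have unbounded Sobolev norms, and how fast they can grow. For the defocusing equation on the square torus, see the recent construction of Chen \cite{C}. Growth for that equation is at most polynomial. Exponential growth is known for some other Hamiltonian models, such as a perturbation of the cubic Szeg\H{o} equation (Xu \cite{X}).

Problem \eqref{P} has one space dimension, and in the interior of the filament it is equivalent, by the Hasimoto transformation, to the integrable cubic Schr\"odinger equation. Theorem \ref{main} shows that a weak time-independent change of one boundary condition, which keeps the Hamiltonian conserved, is enough to produce exponential growth.

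\subsection{On the Relation to the Euler Equation}

Multiply looped arcs were used in \cite{A2} as initial data which give fast drift along the axis. In Theorem \ref{main}, the evolution itself creates the loops from a simple arc, and they are disjoint. Like the looped arcs of \cite{A2}, however, our filament passes through the walls once it has wound far enough, since \eqref{P} constrains only its end-points. In addition, the LIE ceases to approximate a vortex tube when the radius of the coil is comparable to the thickness of the tube. The theorem is therefore a statement about the LIE, and it does not assert a corresponding growth for the Euler equation. It would be interesting to know whether the curvature can be unbounded for a filament which stays on one side of its walls.

\begin{thebibliography}{99}

\bibitem{A1} M. Aiki, Motion of a vortex filament on a slanted plane, arXiv:1704.04006.

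\bibitem{A2} M. Aiki, Long-time behavior of an arc-shaped vortex filament and its application to the stability of a circular vortex filament, arXiv:2403.13546.

\bibitem{AH1} M. Aiki and M. Higaki, Stability of the shape for circular vortex filaments under non-symmetric perturbations, arXiv:2602.18155.

\bibitem{AH2} M. Aiki and M. Higaki, An Arnold-type stability analysis of vortex filaments, arXiv:2610.29353.

\bibitem{AI} M. Aiki and T. Iguchi, Motion of a vortex filament in the half space, arXiv:1006.3905.

\bibitem{AH} R. J. Arms and F. R. Hama, Localized-induction concept on a curved vortex and motion of an elliptic vortex ring, Phys. Fluids 8 (1965).

\bibitem{BV} V. Banica and L. Vega, Unbounded growth of the energy density associated to the Schr\"odinger map and the binormal flow, arXiv:2103.12378.

\bibitem{BCFR} M. Barros, J. L. Cabrerizo, M. Fern\'andez, and A. Romero, Magnetic vortex filament flows, J. Math. Phys. 48 (2007).

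\bibitem{B} J. Bourgain, Problems in Hamiltonian PDE's, Geom. Funct. Anal., Special Volume (2000).

\bibitem{C} X. Chen, Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus, arXiv:2611.24906.

\bibitem{DR} L. S. Da Rios, Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque, Rend. Circ. Mat. Palermo 22 (1906).

\bibitem{PJMW} M. del Pino, R. Juneman, M. Musso, and J. Wei, On the vortex filament conjecture for the Gross--Pitaevskii equation, arXiv:2609.13078.

\bibitem{GRV} S. Guti\'errez, J. Rivas, and L. Vega, Formation of singularities and self-similar vortex motion under the localized induction approximation, Comm. Partial Differential Equations 28 (2003).

\bibitem{H} H. Hasimoto, A soliton on a vortex filament, J. Fluid Mech. 51 (1972).

\bibitem{JS} R. L. Jerrard and C. Seis, On the vortex filament conjecture for Euler flows, Arch. Ration. Mech. Anal. 224 (2017).

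\bibitem{K} M. Kruskal, Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic, J. Math. Phys. 3 (1962).

\bibitem{LP} J. Langer and R. Perline, Poisson geometry of the filament equation, J. Nonlinear Sci. 1 (1991).

\bibitem{LRR} C. Laurent, I. Rivas, and L. Rosier, Exact controllability of anisotropic 1D partial differential equations in spaces of analytic functions, arXiv:2502.03800.

\bibitem{N} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977).

\bibitem{Sa} M. V. Safonov, The abstract Cauchy--Kovalevskaya theorem in a weighted Banach space, Comm. Pure Appl. Math. 48 (1995).

\bibitem{Sch} K. W. Schwarz, Three-dimensional vortex dynamics in superfluid $^4$He: Line-line and line-boundary interactions, Phys. Rev. B 31 (1985).

\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964).

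\bibitem{Sv} B. V. Svistunov, Superfluid turbulence in the low-temperature limit, Phys. Rev. B 52 (1995).

\bibitem{W} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations, Interscience, 1965.

\bibitem{X} H. Xu, Large-time blowup for a perturbation of the cubic Szeg\H{o} equation, Anal. PDE 7 (2014).

\end{thebibliography}

\end{document}
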